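\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem,float,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\IR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bI}{\mathbf I}
\newcommand{\cI}{\mathcal I}
\newcommand{\sfs}{\mathsf s}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Pow}{\mathrm{Power}}
\newcommand{\scov}{\widehat{\mathrm{cov}}}

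\title{Finite-Sample False Discovery Rate Control for Testing-after-Clustering under Unknown Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When clusters are estimated from a dataset, tests on the same dataset tend to report features that have nothing to do with the true groups. \citet{wlz} proposed a data-splitting remedy and stated that it controls the false discovery rate (FDR) asymptotically in a two-cluster Gaussian model, assuming bounded eigenvalues and the existence of a suitable cutoff. We show that these assumptions are insufficient: the FDR can be arbitrarily close to one even when the clustering is consistent. We then construct a data-splitting procedure that needs neither assumption. Under Gaussian noise it controls the FDR in finite samples, for every dimension, unknown covariance matrix, latent structure and clustering algorithm, and so does its multiple-splitting version. For sparse signals the procedure attains the optimal detection boundary, including the constant, and we prove the matching lower bound. The constant is given by an explicit information matrix, which approaches its value for observed labels as the clusters separate. For dense signals and weakly correlated features, the procedure matches the power of the Benjamini--Hochberg procedure with this information, up to an arbitrarily small loss in level and sample size.
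\end{abstract}

\section{Introduction}

In many studies the groups to be compared must first be found in the data. In single-cell RNA sequencing, for instance, cells are clustered into putative types or ordered along a pseudotime, and each gene is then tested for association with the estimated structure. The noise that moves a cell across a cluster boundary also enters the test statistics, so null genes can look significant. This is the double-dipping problem. The aim is to select the features associated with the true latent structure while controlling the false discovery rate (FDR), although the correlations among features are unknown.

One line of work divides the information in each observation. Count splitting \citep{neufeld} and data fission \citep{leiner} produce two independent data matrices, but in the Gaussian case this requires the covariance matrix. The feature cross-fitting of \citet{jha} is valid in finite samples for any clustering algorithm, provided that a null feature is independent of the features used to form its labels.

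A second line is selective inference. \citet{gbw} tested the mean vectors of two estimated clusters and explained why plain sample splitting fails. \citet{cadet} treated single features when the covariance is known, and \citet{zkt} combined sample splitting with a fitted truncated normal model. Recently, \citet{cg26} obtained an exact test under an arbitrary unknown covariance. Its null hypothesis is that all observations in two clusters share the whole mean vector, so it does not say which features differ.

A third line uses negative controls, as in ClusterDE \citep{clusterde} and the screening method of \citet{mmtest}. The closest work to ours is that of \citet{wlz}, who carried the data splitting (DS) and multiple data splitting (MDS) of \citet{dai} from regression to clustering. Their main result, Proposition~7, states that DS controls the FDR as the number of features grows. It concerns a single split and two Gaussian clusters, and it assumes bounded eigenvalues and the existence of a fixed cutoff with a small false discovery proportion.

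However, that argument needs null statistics that remain symmetric after clustering, and bounded eigenvalues do not provide this. \citet{zhang26} showed that mirror thresholds can fail for dependent scores with symmetric marginals. The difficulty here is different: clustering biases the null statistics in the same direction in both halves of the data.

In this paper, we first give a counterexample to the asymptotic guarantee. We then replace it by a finite-sample guarantee, for a new DS procedure and its MDS version, under the sole assumption of Gaussian noise with a common covariance. To our knowledge, no earlier testing-after-clustering procedure has such a guarantee for individual features under an arbitrary unknown covariance. We also determine the cost of the unknown labels. With two clusters, $n$ samples and $s\ll p$ relevant features among $p$, the smallest standardized mean difference at which most relevant features can be found is
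\[
\sqrt{\frac{2\log(p/s)}{n\,\cI}}\,,\qquad \cI=\Var(Y)-\frac1J\,,
\]
where $Y$ is the clustering score, scaled so that the cluster means differ by one, and $J$ is its Fisher information for location. Our procedure attains this boundary and no procedure with FDR control improves on it. \citet{va} studied rates for detection and feature selection in sparse Gaussian mixtures; our boundary gives the exact constant when an informative score can be learned. The results also cover several clusters and bounded pseudotimes.

The construction uses several known ideas. The supremum over a nuisance coefficient follows \citet{ar} and \citet{bb}. Test functions with zero mean derivative, which cancel Gaussian noise, appear in non-Gaussian component analysis \citep{ngca} and in orthogonal message passing \citep{oamp}. We fit them by score matching \citep{hyv}; estimated scores play a similar role in efficient independent component analysis \citep{cb}. Screening features by a normality statistic goes back at least to \citet{jw}. The selection step combines reshaping \citep{br} with the e-BH procedure \citep{wr}, and averaging e-values over random runs follows \citet{rb}.

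Section~\ref{sec:mirror} gives the counterexample, and Sections~\ref{sec:single} and~\ref{sec:mds} present the new DS and MDS procedures with their FDR guarantees. Section~\ref{sec:power} studies power for sparse signals (Section~\ref{sec:sparse}) and dense signals (Section~\ref{sec:dense}), and verifies the condition on the clustering step (Section~\ref{sec:learn}). Section~\ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Data Splitting for Finite-Sample FDR Control}

\subsection{Mirror Statistics: Where symmetry breaks}\label{sec:mirror}

The rows of the data matrix $\bfX\in\IR^{n\times p}$ are
\begin{equation}\label{eq:model}
X_i=m_i+\varepsilon_i\,,\qquad \varepsilon_i\overset{\text{i.i.d.}}{\sim}N(0,\Sigma)\,,\qquad i=1,\ldots,n\,.
\end{equation}
The means $m_1,\ldots,m_n$ are arbitrary, either fixed or jointly independent of the noise. The matrix $\Sigma$ is unknown and has a positive diagonal; it may be singular. Feature $j$ is \emph{null} if $m_{1j}=\cdots=m_{nj}$ almost surely, and \emph{relevant} otherwise. The two sets of features are $S_0$ and $S_1$, with sizes $p_0$ and $p_1$. For a selected set $\hat S$,
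\[
\FDP=\frac{|\hat S\cap S_0|}{|\hat S|\vee1}\,,\qquad \FDR=\bbE[\FDP]\,,\qquad \Pow=\frac{\bbE|\hat S\cap S_1|}{p_1}\,.
\]
We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the operator norm.

\citet{wlz} take $m_i=\mu L_i$ with $L_i\sim\text{Bernoulli}(\rho)$. They cluster two halves of the data separately, compute the vectors $Z^{(1)},Z^{(2)}$ of two-sample $z$-statistics, and set
\begin{equation}\label{eq:mirror}
M_j=\sgn(Z^{(1)\top}Z^{(2)})\sgn(Z_j^{(1)}Z_j^{(2)})\bigl(|Z_j^{(1)}|+|Z_j^{(2)}|\bigr)\,.
\end{equation}
They select $\{j:M_j>\tau_q\}$, where $\tau_q$ is the infimum of the $t>0$ with $\#\{M_j<-t\}\le q(\#\{M_j>t\}\vee1)$. Write $\FDP(t)$ for the FDP of $\{j:M_j>t\}$. Their Proposition~7 concludes that $\limsup_{p\to\infty}\FDR\le q$ from properties (i) and (ii) below.

\begin{proposition}\label{prop:counter}
Fix $q,\epsilon\in(0,1)$. There is a sequence of two-cluster models with $\rho=1/2$ and $p\to\infty$ such that, when each half is clustered by exact $2$-means,
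\begin{enumerate}[label=(\roman*)]
\item the eigenvalues of $\Sigma$ lie in $[1/2,3/2]$;
\item for every $q'\in(0,1)$ there is a constant $t>0$ with $\Pr(\FDP(t)\le q')\to1$;
\item the fraction of misclustered samples tends to zero in probability;
\item the selection $\{j:M_j>\tau_q\}$ has $\liminf\FDR\ge1-\epsilon$.
\end{enumerate}
\end{proposition}

\begin{remark}
The step that fails in the earlier argument is the assertion that a null $z$-statistic is standard normal given the estimated clusters. A sample is misclustered when its noise points across the boundary, so a null feature correlated with that direction inherits a mean difference. \citet{wlz} also suggest whitening by $\Sigma^{-1/2}$. That variant needs $\Sigma$, is not part of their Proposition~7, and is not addressed by our example.
\end{remark}

\subsection{Single Data Splitting}\label{sec:single}

We divide the rows, independently of the data, into a training part $\bfX^{(1)}$, an optional pilot part $\bfX^{(2)}$ and a test part $\bfX^{(3)}$, of sizes $n_1$, $n_2$ and $N$. From the training part we compute a matrix $A\in\IR^{p\times d}$ by any method, where $d\le N-2$. For example, we may run any algorithm with $d+1$ clusters and take the differences between its centroids, or we may take $d$ principal directions. The rows of $\bfX^{(3)}A$ are the \emph{scores} of the test samples.

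Let $x\in\IR^N$ be column $j$ of $\bfX^{(3)}$. The scores are correlated with $x$ even if $j$ is null. But this dependence involves $\Sigma$ only through $d$ numbers: one member of the family
\[
\bfW_b=\bfX^{(3)}A-xb^\top\,,\qquad b\in\IR^d\,,
\]
is exactly independent of a null $x$. We therefore cluster every $\bfW_b$, test $x$ against the result, and keep the least significant answer.

Let $\Gamma:\IR^{N\times d}\to\IR^{N\times d}$ be any Borel map that turns scores into hard or soft labels. For $U\in\IR^{N\times d}$, let $R^2(x,U)$ be the coefficient of determination in the regression of $x$ on $U$ with an intercept. Define
\[
\pi(x,U)=\Pr\Bigl(\text{Beta}\bigl(\tfrac d2,\tfrac{N-1-d}{2}\bigr)\ge R^2(x,U)\Bigr)\,,\qquad
\KS(x)=\inf_{F\text{ normal}}\sup_t|\hat F_x(t)-F(t)|\,,
\]
where $\hat F_x$ is the empirical distribution function of $x$. Thus $\pi$ is the usual $F$-test $p$-value. For a small constant $\gamma\in(0,1/4)$, our $p$-value is
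\begin{equation}\label{eq:pj}
P_j=\min\left\{\sup_{b\in\IR^d}\min\left(\frac{\pi(x,\Gamma(\bfW_b))}{1-2\gamma},\frac{\pi(x,\bfW_b)}{\gamma}\right),\ \frac{2e^{-2N\KS(x)^2}}{\gamma}\right\}.
\end{equation}
The first ratio is the main test. The second discards implausible values of $b$. The third detects features so strong that subtracting them could remove the clusters from the scores.

To select features, let $\kappa_0\in(0,1]$ be any forecast of the fraction of discoveries computed from $\bfX^{(1)}$ and $\bfX^{(2)}$; without a pilot part we take $\kappa_0=1$. Put $\nu_0=1-\gamma$, and $\kappa_l=2^{-l}$, $\nu_l=\gamma/(l(l+1))$ for $l\ge1$, so that $\sum_l\nu_l=1$. Define
\begin{equation}\label{eq:ej}
e_j=\sum_{l\ge0}\frac{1(P_j\le q\nu_l\kappa_l)}{q\kappa_l}\,.
\end{equation}
Call a set $S$ \emph{self-consistent} if $e_j\ge p/(q|S|)$ for all $j\in S$. A union of such sets is self-consistent, so there is a largest one.

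\begin{algorithm}[H]
\caption{Finite-sample DS for testing-after-clustering}\label{alg:ds}
\begin{algorithmic}[1]
\REQUIRE Data $\bfX$, a level $q\in(0,1)$, a constant $\gamma$ and a labeling map $\Gamma$.
\STATE Split the rows into $\bfX^{(1)},\bfX^{(2)},\bfX^{(3)}$.
\STATE Compute $A$ from $\bfX^{(1)}$, and $\kappa_0$ from $\bfX^{(1)}$ and $\bfX^{(2)}$.
\STATE Compute $P_j$ and $e_j$ on $\bfX^{(3)}$ by \eqref{eq:pj} and \eqref{eq:ej}.
\RETURN The largest self-consistent set $\hat S$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:fdr}
Under model \eqref{eq:model}, for all $n$, $p$, $\Sigma$ and means, and for every choice of $\Gamma$ and of the rules producing $A$ and $\kappa_0$,
\[
\Pr(P_j\le t)\le t\quad\text{for all }j\in S_0,\ t\in[0,1]\,,\qquad\text{and}\qquad \FDR\le \frac{p_0}{p}\,q\,.
\]
\end{proposition}

In particular, the guarantee holds when there are no clusters, when their number is misspecified, and when all features are strongly correlated.

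\subsection{Multiple Data Splitting}\label{sec:mds}

To reduce the dependence on one split, we repeat Steps 1--3 of Algorithm~\ref{alg:ds} on $m$ random splits with the same part sizes. We average the $m$ values of $e_j$ and return the largest self-consistent set for the averages.

\begin{proposition}\label{prop:mds}
In the setting of Proposition~\ref{prop:fdr}, this MDS procedure has $\FDR\le qp_0/p$ for every $m\ge1$.
\end{proposition}

\section{Power of Testing-after-Clustering under Gaussian Model}\label{sec:power}

In this section $N\to\infty$, and $p$, $\Sigma$ and the means may change with $n$. The constants $q$, $\gamma$ and $d$ are fixed. The next two assumptions are used only for power.

\begin{assumption}[Latent variable]\label{a1}
$m_i=\mu_0+\mu L_i$ with unknown $\mu_0\in\IR^p$ and $\mu\in\IR^{p\times d}$. The $L_i$ are i.i.d.\ copies of a bounded vector $L\in\IR^d$ whose law is fixed and has covariance $V\succ0$.
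\end{assumption}

Cluster indicators give $d+1$ clusters, and bounded functions of a pseudotime give trajectories. The effect of feature $j$ is $\theta_j=\mu_j/\sqrt{\Sigma_{jj}}\in\IR^d$, where $\mu_j^\top$ is row $j$ of $\mu$. After an affine change of coordinates, a score is $L$ plus Gaussian noise with covariance
\[
\hat T=(A^\top\mu)^{-1}A^\top\Sigma A\,(A^\top\mu)^{-\top}\,.
\]

\begin{assumption}[Informative scores]\label{a2}
There are a fixed matrix $T\succ0$ and constants $\eta_n\to0$ such that, with probability tending to one, $A^\top\mu$ is invertible and $\hat T\preceq T+\eta_n\bI$.
\end{assumption}

The matrix $T$ may be large, so the clusters may overlap heavily, and no rate of convergence is required. Let $Y=L+\zeta$ with $\zeta\sim N(0,T)$ independent of $L$. Let $\sfs=-\nabla\log f_Y$, where $f_Y$ is the density of $Y$, and define
\begin{equation}\label{eq:info}
J=\bbE[\sfs(Y)\sfs(Y)^\top]\,,\qquad \cI=\cI(T)=\Cov(Y)-J^{-1}\,.
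\end{equation}
With observed labels, the test of a weak feature would have noncentrality $N\theta_j^\top V\theta_j$. We show that $\cI$ takes the place of $V$. By Lemma~\ref{lem:info}, $0\prec\cI\preceq V$, and $\cI(\tau^2\bI)\to V$ as $\tau\to0$ if $L$ takes finitely many values. For two clusters whose scores are $\Delta$ noise standard deviations apart,
\begin{equation}\label{eq:two}
\cI(\Delta^{-2})=\rho(1-\rho)-\frac{w}{1-\Delta^2w}\,,\qquad w=\bbE\Var(L\mid Y)\,.
\end{equation}

From now on we use the following soft labels. Enumerate the functions $\cos(t^\top u)$ and $\sin(t^\top u)$, $t\in\mathbb Q^d$, and let $\psi:\IR^d\to\IR^K$ consist of the first $K$ of them. Given $\bfW\in\IR^{N\times d}$, center its columns and apply Gram--Schmidt, so that the resulting rows $u_i$ have sample mean $0$ and sample covariance $\bI$. Row $i$ of $\Gamma(\bfW)$ is
\begin{equation}\label{eq:gamma}
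\hat D^\top\hat B^{-1}\bigl(\hat Du_i-\psi(u_i)\bigr),\quad
\hat D=\frac1N\sum_k\nabla\psi(u_k),\quad
\hat B=\frac1N\sum_k\psi(u_k)\psi(u_k)^\top+\frac{\bI}{K}\,.
\end{equation}
If the centered columns are dependent, set $\Gamma(\bfW)=0$. As a function of $u_i$, the label has average Jacobian zero. A small change in $b$ then has no first-order effect on the main test, which is why the supremum in \eqref{eq:pj} loses no further power.

\subsection{With Sparse Signals}\label{sec:sparse}

\begin{proposition}\label{prop:sparse}
Suppose Assumptions~\ref{a1} and~\ref{a2} hold. For each $\epsilon>0$ there is $K_0$, depending only on $\epsilon$, $T$ and the law of $L$, such that the following holds for every fixed $K\ge K_0$. Let $S$ be a set of $s\ge1$ features with $p/s\to\infty$, $\log(p/s)=o(N)$ and
\[
\min_{j\in S}N\theta_j^\top\cI\theta_j\ge2(1+\epsilon)\log(p/s)\,.
\]
Then both DS and MDS satisfy $\bbE|\hat S\cap S|/s\to1$.
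\end{proposition}

\begin{remark}
Apart from Assumption~\ref{a2}, nothing is assumed about $\Sigma$. The choice of $K$ can also be avoided. If $P_j^{(K)}$ is the $p$-value for a given $K$, then $\inf_{K\ge1}2^KP_j^{(K)}$ is valid by a union bound. A constant factor does not affect the proof, so this single procedure works for every $\epsilon$, $T$ and law of $L$.
\end{remark}

The next result shows that neither the constant $2$ nor the matrix $\cI$ can be improved, even by a procedure that uses all $n$ samples and is given the scores.

\begin{proposition}\label{prop:lower}
Fix a law of $L$ as in Assumption~\ref{a1}, $T\succ0$, a nonzero $v\in\IR^d$ and $\epsilon\in(0,1)$. Let $s\to\infty$, $p/s\to\infty$ and $\log(p/s)=o(n)$. For large $n$ there is a finite family $\mathcal F_n$ of parameters $(\mu_0,\mu,\Sigma)$ such that:
\begin{enumerate}[label=(\roman*)]
\item the first $d$ features form scores with $\hat T=T$;
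\item exactly $s$ features are relevant, they all have $n\theta_j^\top\cI\theta_j\ge2(1-\epsilon)\log(p/s)$, and $\theta_j$ is a multiple of $v$ for $j>d$;
\item every procedure with $\FDR\le q$ on $\mathcal F_n$ has $\min_{\mathcal F_n}\Pow\le q+o(1)$.
\end{enumerate}
If $s\log(p/s)=o(n)$, the family can be chosen with $\|\Sigma-\mathrm{diag}(T,\bI)\|\to0$ uniformly.
\end{proposition}

Power $q$ is trivial: it is obtained by selecting every feature with probability $q$.

\subsection{With Dense Signals}\label{sec:dense}

When a positive fraction of the features is relevant, a logarithmic correction for dependence would lose power. We avoid it by using the pilot part to forecast the number of discoveries.

Let $\bar\chi_d$ be the survival function of $\chi^2_d$. For $u\in[0,\infty)$, let $F_u$ be the distribution function of $\bar\chi_d(\Xi)$, where $\Xi$ is $\chi^2_d$ with noncentrality $u^2$, and let $F_\infty\equiv1$. For a law $H$ on $[0,\infty]$ and $\alpha=(1-4\gamma)q$, put
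\[
F_H=\int F_u\,H(du)\,,\qquad \kappa(H)=\max\{\kappa\in[0,1]:F_H(\alpha\kappa)\ge\kappa\}\,.
\]
This is the limiting rejection fraction of the Benjamini--Hochberg (BH) procedure at level $\alpha$ \citep{bh,gw}. Let $\hat b$ be the vector of least-squares slopes of the scores on $x$, and define the plug-in value
\begin{equation}\label{eq:plug}
P_j^\circ=\pi(x,\Gamma(\bfW_{\hat b}))\,1\bigl(\KS(x)\le N^{-1/4}\bigr)\,.
\end{equation}
We compute \eqref{eq:plug} on the pilot part, with $n_2$ in place of $N$. We choose a law $H$ that minimizes, up to $1/p$, the $L^1[0,1]$ distance between $F_H$ and the empirical distribution function of these $p$ values. Let $\hat H$ be its image under $u\mapsto u\sqrt{N/n_2}$, and set $\kappa_0=\max\{(1-\gamma)\kappa(\hat H),1/p\}$.

\begin{proposition}\label{prop:dense}
Suppose Assumptions~\ref{a1} and~\ref{a2} hold, $p\to\infty$, $\liminf p_1/p>0$, and $n_2/N$ has a positive finite limit. Suppose the correlation matrix $\Omega$ of $\Sigma$ satisfies $\|\Omega\|=o(p)$. For $\epsilon\in(0,1)$, let $\Pow_{\rm BH}$ be the power of BH at level $(1-4\gamma)q$ applied to independent $\chi^2_d$ statistics with noncentralities $(1-\epsilon)N\theta_j^\top\cI\theta_j$. There is $K_0$, depending only on $\epsilon$, $T$ and the law of $L$, such that for every fixed $K\ge K_0$, Algorithm~\ref{alg:ds} satisfies
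\[
\liminf\,(\Pow-\Pow_{\rm BH})\ge0\,.
\]
\end{proposition}

Here $\epsilon$, $\gamma$ and the pilot fraction can be arbitrarily small. The condition on $\Omega$ is much weaker than bounded eigenvalues, and the FDR remains controlled if it fails.

\subsection{Learning the Scores}\label{sec:learn}

We verify Assumption~\ref{a2} for $d=1$ in two settings.

\begin{proposition}\label{prop:learn}
Suppose Assumption~\ref{a1} holds with $d=1$, and $n_1\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $p=o(n_1)$, $\Sigma\succ0$ and $\mu^\top\Sigma^{-1}\mu\ge\Delta^2$ for a fixed $\Delta>0$. If $A$ maximizes $\KS(\bfX^{(1)}a)$ over $a\ne0$ up to $1/n_1$, then $\hat T\le\Delta^{-2}+o_p(1)$.
\item Let $|\mu|^2/(\|\Sigma\|+\sqrt{\tr(\Sigma^2)/n_1})\to\infty$. If $A$ is the first principal direction of $\bfX^{(1)}$, then $\hat T=o_p(1)$.
\end{enumerate}
\end{proposition}

Combining Propositions~\ref{prop:sparse}, \ref{prop:lower} and~\ref{prop:learn} removes the assumption on the clustering step.

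\begin{corollary}\label{cor}
Let $L\sim\mathrm{Bernoulli}(\rho)$, $p_1=s\to\infty$, $p/s\to\infty$ and $\log(p/s)=o(n)$.
\begin{enumerate}[label=(\roman*)]
\item Let $p=o(n)$. Consider all parameters with $\Sigma\succ0$, $\mu^\top\Sigma^{-1}\mu\ge\Delta^2$ and
\[
\min_{j\in S_1}|\theta_j|\ge c\sqrt{\frac{2\log(p/s)}{n\,\cI(\Delta^{-2})}}\,.
\]
If $c>1$, Algorithm~\ref{alg:ds} can be tuned to have power tending to one uniformly. If $0<c<1$, every procedure with $\FDR\le q$ on this class has worst-case power at most $q+o(1)$.
\item Let $\|\Sigma\|=O(1)$ and $|\mu|^2/(1+\sqrt{p/n})\to\infty$, with $p$ possibly much larger than $n$. Then the statement for $c>1$ holds with $\rho(1-\rho)$ in place of $\cI(\Delta^{-2})$.
\end{enumerate}
\end{corollary}

The boundary in (ii) is the one for observed labels and independent features \citep{ac,acr}. In the models built for Proposition~\ref{prop:counter}, Propositions~\ref{prop:dense} and~\ref{prop:learn}(ii) show that our procedure has power tending to one.

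\section{Discussions}\label{sec:disc}

Under Gaussian noise, testing after clustering admits finite-sample FDR control with no knowledge of the covariance and no requirement that the clustering succeed. When informative scores can be learned, this guarantee is compatible with the optimal sparse detection boundary, and the cost of the unknown labels and covariance is the gap between $V$ and $\cI$. Several questions remain.
\begin{itemize}
\item The noise must be Gaussian with a common covariance, so count data are not covered. Some distinction between signal and noise is unavoidable: if $L$ is Gaussian too, the data have the law of a model with no relevant features.
\item Like BH, our procedure does not estimate $p_0/p$. For dense signals we match BH, but we do not claim optimality among all procedures.
\item Proposition~\ref{prop:learn} treats only $d=1$, and we do not claim that the maximization in its first part can be done in polynomial time.
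\item Deciding whether $P_j\le t$ requires a search over the $d$-dimensional confidence set $\{b:\pi(x,\bfW_b)>\gamma t\}$. A numerical search keeps the guarantee if it bounds the supremum from above. We have not studied the method numerically.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:counter}}

Throughout the Appendix, ``w.h.p.'' means with probability tending to one.

\begin{proof}
Let each half have $m=p^2$ rows, and let $p_1=\lceil\epsilon p/2\rceil$. Let $u$ and $v$ be the unit vectors with equal positive entries on $S_1$ and on $S_0$, respectively, and zeros elsewhere. For a constant $c>0$ chosen below, set
\[
\Sigma=\bI+\tfrac12(uv^\top+vu^\top)\,,\qquad \mu=2hu\,,\qquad \phi(h)=c\sqrt{p_0/m}\,,
\]
where $\phi$ is the standard normal density and $h>0$. Then (i) holds, $\Sigma_{jj}=1$, $\phi(h)\asymp p^{-1/2}$ and $h\sim\sqrt{\log p}$.

Consider one half. After a translation its rows are $X_i=h\ell_iu+\varepsilon_i$ with $\ell_i=2L_i-1$. Its noise matrix $\bfE$ has $\|\bfE\|=O_p(\sqrt m)$. By Gaussian concentration and a union bound, w.h.p.
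\begin{equation}\label{eq:sparsesum}
|\bfE^\top z|^2\le C(kp+k^2\log m)\quad\text{for all $k$ and all $z\in\{0,\pm1\}^m$ with $k$ nonzero entries.}
\end{equation}
We also use the relative Vapnik--Chervonenkis (VC) inequality \citep[Section~5]{bbl}: for a class of VC dimension $O(p)$, w.h.p.\ every set $B$ in the class contains at most $2m\Pr(B)+Cp\log m$ sample points.

\emph{Step 1: the $2$-means boundary.} For a nonconstant label vector $z\in\{\pm1\}^m$, let $e(z)$ be $z$ centered and scaled to unit length. The $2$-means labels $\hat\ell$ maximize $|\bfX^\top e(z)|$, and the vector of $z$-statistics is $Z=\bfX^\top e(\hat\ell)$. Comparing $\hat\ell$ with $\ell$ gives
\[
h|\ell^\top e(\hat\ell)|\ge h\,\ell^\top e(\ell)-2\|\bfE\|\,.
\]
Hence the regression of $\ell$ on $\hat\ell$ has residual sum of squares $O_p(m/h)$. Each sample in the minority of its estimated cluster contributes at least one to this sum, and the true classes are asymptotically balanced. So, after a sign change that leaves \eqref{eq:mirror} unchanged, the misclustered fraction $r$ is $O_p(1/h)$. This proves (iii).

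The noise sum over an estimated cluster differs from that over the true class by at most $\|\bfE\|\sqrt{rm}$. Thus the centroids $\hat c_\pm$ satisfy
\begin{equation}\label{eq:centroid}
\eta:=\max_\pm|\hat c_\pm\mp hu|=O_p(hr+\sqrt r+p^{-1/2})=O_p(1)\,.
\end{equation}
An optimal partition assigns each point to the nearer centroid. So $\hat\ell_i=\sgn(a^\top X_i-b)$ with $a=(\hat c_+-\hat c_-)/(2h)$, $|a-u|\le\eta/h$ and $|b|\le\eta(1+\eta/h)$. W.h.p.\ this rule has population error at most $\Phi(-h/2)\le e^{-h^2/8}=O(p^{-1/8})$. The VC inequality gives $r=O_p(p^{-1/8})$, and \eqref{eq:centroid} then gives $|a-u|+|b|\le p^{-1/20}$ w.h.p.

\emph{Step 2: reduction to a fixed boundary.} Let $\ell_i^*=\sgn(u^\top X_i)$. On a fresh observation $X$, the two rules can disagree only if $|u^\top X|\le|(a-u)^\top X-b|$. The right side exceeds $t=2p^{-1/20}\log p$ with probability at most $2e^{-(\log p)^2/3}$. The density of $u^\top X$ on $[-t,t]$ is at most $\phi(h-t)=O(p^{-1/2})$. By the VC inequality, $\hat\ell$ and $\ell^*$ therefore differ in $O_p(p^{1.45}\log p)$ entries, and \eqref{eq:sparsesum} yields
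\[
|\bfE^\top(\hat\ell-\ell^*)|^2/m=O_p(p^{0.9}\log^3p)=o_p(p)\,.
\]

\emph{Step 3: the bias.} Put $\zeta_i=u^\top\varepsilon_i$. Then $\varepsilon_i=\zeta_i(u+v/2)+\omega_i$, where $\omega_i\sim N(0,\bI-uu^\top-vv^\top/4)$ is independent of $(\zeta_i,\ell_i)$, and hence of $\ell_i^*$. Since $\bbE[\zeta_i\ell_i^*]=2\phi(h)$,
\[
\bfE^\top\ell^*/\sqrt m=c\sqrt{p_0}\,(2u+v)+G+O_p(1)\,,\qquad G\sim N(0,\bI_p)\,,
\]
where remainders are measured in Euclidean norm. This vector and $\bfE^\top\mathbf 1/\sqrt m$ are both $O_p(\sqrt p)$, and the mean of $\hat\ell$ tends to zero. Centering and scaling $\hat\ell$ thus contributes $o_p(\sqrt p)$, and
\[
Z=(1+o_p(1))h\sqrt m\,u+c\sqrt{p_0}\,v+G+o_p(\sqrt p)\,.
\]

The two halves are independent. So $Z^{(1)\top}Z^{(2)}>0$ w.h.p., all but $o_p(p)$ of the relevant $M_j$ exceed any given constant, and the empirical law of the null pairs $(Z_j^{(1)},Z_j^{(2)})$ tends to $N((c,c),\bI_2)$. Let $M$ be the mirror statistic of a pair with this law, and let $\pi_0=1-\epsilon/2$. For fixed $t>0$, in probability,
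\[
\FDP(t)\to\frac{\pi_0\Pr(M>t)}{\pi_0\Pr(M>t)+1-\pi_0}\,,\qquad
\frac{\#\{M_j<-t\}}{\#\{M_j>t\}}\to\frac{\pi_0\Pr(M<-t)}{\pi_0\Pr(M>t)+1-\pi_0}\,.
\]
The first limit vanishes as $t\to\infty$, which proves (ii). Choose $c$ so large that the second limit is below $q$ at $t=1$ and $\pi_0\Pr(M>1)>1-\epsilon$. Then w.h.p.\ $\tau_q\le1$, so that $\FDP(\tau_q)\ge\#\{j\in S_0:M_j>1\}/p>1-\epsilon$. This proves (iv).
\end{proof}

\section{Proof of Propositions~\ref{prop:fdr} and~\ref{prop:mds}}

\begin{proof}
The supremum in \eqref{eq:pj} is universally measurable, so the probabilities below are defined. Condition on the means, the split, $\bfX^{(1)}$, $\bfX^{(2)}$ and any randomness used for $A$ and $\kappa_0$. Let $j\in S_0$ and $\beta=A^\top\Sigma_{\cdot j}/\Sigma_{jj}$. The entries of $x$ are i.i.d.\ normal. The Gaussian vector $A^\top\varepsilon_i-\beta\varepsilon_{ij}$ is uncorrelated with $\varepsilon_{ij}$, so $\bfW_\beta$ is independent of $x$.

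Let $U$ be $\bfW_\beta$ or $\Gamma(\bfW_\beta)$. Given $U$, enlarge the span of its centered columns, if necessary, to a $d$-dimensional subspace orthogonal to $\mathbf 1$. By spherical symmetry of the centered $x$, $R^2(x,U)$ is at most a $\text{Beta}(d/2,(N-1-d)/2)$ variable. Hence $\Pr(\pi(x,U)\le t)\le t$.

The Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \citep{massart} states that $\Pr(\sup|\hat F_x-F|\ge z)\le2e^{-2Nz^2}$ for the true distribution function $F$. Here $F$ is normal, so $\Pr(2e^{-2N\KS(x)^2}\le t)\le t$. The supremum in \eqref{eq:pj} is at least the value at $b=\beta$. A union bound gives
\[
\Pr(P_j\le t)\le(1-2\gamma)t+\gamma t+\gamma t=t\,.
\]
Since $\kappa_0$ is fixed by the conditioning, $\bbE e_j\le\sum_l\nu_l=1$. The same bound holds for an average over splits. Finally, as in \citet{wr}, self-consistency gives
\[
\FDP=\sum_{j\in S_0}\frac{1(j\in\hat S)}{|\hat S|\vee1}\le\frac qp\sum_{j\in S_0}e_j\,,
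\]
and we take expectations.
\end{proof}

\section{Proof of Proposition~\ref{prop:sparse}}

From now on we absorb $\bbE L$ into $\mu_0$, so that $\bbE L=0$.

\begin{lemma}\label{lem:info}
For $\theta\in\IR^d$, let $U_\theta=\theta^\top(Y-J^{-1}T^{-1}\zeta)$. Then $\bbE(\bbE[U_\theta\mid Y])^2=\theta^\top\cI\theta$. Moreover $0\prec\cI\preceq V$, formula \eqref{eq:two} holds, and $\cI(\tau^2\bI)\to V$ as $\tau\to0$ if $L$ has finite support.
\end{lemma}

\begin{proof}
Differentiating the Gaussian convolution gives $\sfs(Y)=T^{-1}\bbE[\zeta\mid Y]$. Integration by parts gives $\bbE[f(Y)\sfs(Y)]=\bbE\nabla f(Y)$ for smooth Lipschitz $f$. In particular $\bbE[\sfs(Y)Y^\top]=\bI$, so $J\succ0$. Expanding the square of $\bbE[U_\theta\mid Y]=\theta^\top(Y-J^{-1}\sfs(Y))$ proves the first claim.

If $\theta^\top\cI\theta=0$, then $U=\theta^\top Y$ equals $\theta^\top J^{-1}\sfs(Y)$, so $\bbE[Ue^{itU}]=it\,\theta^\top J^{-1}\theta\,\bbE e^{itU}$ for all $t$. Thus $U$ is normal or constant. Dividing characteristic functions shows the same for $\theta^\top L$. As $L$ is bounded and $V\succ0$, this forces $\theta=0$.

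Finally, $J=T^{-1}-T^{-1}\,\bbE\Cov(L\mid Y)\,T^{-1}$. This gives $J^{-1}\succeq T$, hence $\cI\preceq V$, and it gives \eqref{eq:two}. If $L$ has finite support and $T=\tau^2\bI$, rounding $Y$ to the nearest support point shows that $\bbE\Cov(L\mid Y)=o(\tau^2)$, so $J^{-1}\to0$.
\end{proof}

We next describe the population version of \eqref{eq:gamma}. Let $\mathcal K$ be the compact set of pairs $(T',Q)$ with $0\preceq T'\preceq T$ and $Q(V+T')Q^\top=\bI$. For such a pair, let $W$ be $L$ plus independent $N(0,T')$ noise, and define
\begin{gather*}
B=\bbE[\psi(QW)\psi(QW)^\top]+\bI/K\,,\qquad D=\bbE[(\nabla\psi)(QW)]\,Q\,,\qquad J_K=D^\top B^{-1}D\,,\\
g(w)=w-J_K^{-1}D^\top B^{-1}\psi(Qw)\,,\qquad G=\Cov(g(W))^{-1/2}\bigl(g-\bbE g(W)\bigr)\,,
\end{gather*}
and $\Lambda=\Cov(G(W),L)$. By construction $\bbE\nabla g(W)=0$.

\begin{lemma}\label{lem:sieve}
For $\eta\in(0,1)$ there is $K_0$ such that, for all $K\ge K_0$ and $(T',Q)\in\mathcal K$, the matrices $J_K$ and $\Cov(g(W))$ are invertible and $\Lambda^\top\Lambda\succeq(1-\eta)\cI$.
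\end{lemma}

\begin{proof}
Fix $(T',Q)$, $\theta\in\IR^d$ and $\eta'>0$. The span $\mathcal T$ of the functions $\cos(t^\top Qy)$ and $\sin(t^\top Qy)$, $t\in\mathbb Q^d$, is dense in $L^2(f_Y)$ by continuity and uniqueness of Fourier transforms. The continuous linear map $f\mapsto\bbE[f(Y)\sfs(Y)]$ is onto $\IR^d$, so its restriction to $\mathcal T$ is also onto. It sends $\theta^\top J^{-1}\sfs$ to $\theta$. Approximating this function and making a small correction, we find $f\in\mathcal T$ with
\[
\bbE\nabla f(Y)=\theta\,,\qquad \bbE f(Y)^2\le\theta^\top J^{-1}\theta+\eta'\,.
\]

The next step is a form of the inequality of \citet{stam}. Write $Y=W+\zeta'$ with independent $\zeta'\sim N(0,T-T')$, and let $\tilde f(w)=\bbE f(w+\zeta')$. Then $\tilde f\in\mathcal T$ and $\bbE\nabla\tilde f(W)=\theta$. The difference $f(Y)-\tilde f(W)$ is orthogonal to $\tilde f(W)$. By Stein's identity, its covariance with $\theta^\top\zeta'$ is $\theta^\top(T-T')\theta=\Var(\theta^\top\zeta')$. The Cauchy--Schwarz inequality now gives
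\[
\bbE\tilde f(W)^2\le\theta^\top(J^{-1}-T+T')\theta+\eta'\,.
\]
For large $K$ we have $\tilde f(w)=a^\top\psi(Qw)$, where $|a|$ does not depend on $K$ and $D^\top a=\theta$. Letting $\theta$ run over a basis shows that $J_K\succ0$ for large $K$. Moreover
\[
\theta^\top J_K^{-1}\theta=\min\{a^\top Ba:D^\top a=\theta\}
\]
is nonincreasing in $K$. Hence $V+T'-J_K^{-1}$ increases to a limit that is at least $V+T-J^{-1}=\cI$. The sets
\[
\{(T',Q)\in\mathcal K:J_K\succ0,\ V+T'-J_K^{-1}\succ(1-\eta)\cI\}
\]
are thus relatively open, increase with $K$ and cover $\mathcal K$. By compactness they equal $\mathcal K$ for all $K\ge K_0$.

For such $K$, we have $\Var(\theta^\top(W-g(W)))\le\theta^\top J_K^{-1}\theta$. The projection of $\theta^\top W$ on the centered components of $g(W)$ therefore has variance at least $(1-\eta)\theta^\top\cI\theta$. This is positive for every $\theta\neq0$, so $\Cov(g(W))$ is invertible. By Stein's identity, $\Cov(g(W),W-L)=\bbE[\nabla g(W)]T'=0$. The variance of the projection is thus $|\Lambda\theta|^2$.
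\end{proof}

Fix $\eta\in(0,1/2)$ and $K\ge K_0$. Consider a deterministic sequence of matrices $A$ with $\hat T\preceq T+\eta_n\bI$, and a sequence of features $j$ with effects $\theta=\theta_j$. Write $A^\top\mu$ as a lower triangular matrix with positive diagonal times an orthogonal matrix $O$. The values $P_j$ and $P_j^\circ$ are unchanged by shifts, by positive scaling of $x$, and by such triangular transformations of the scores. We may therefore assume that
\[
x_i=\theta^\top L_i+\xi_i\,,\qquad A^\top X_i=O(L_i+\zeta_i)\,,\qquad \xi_i\sim N(0,1)\,,\quad\zeta_i\sim N(0,\hat T)\,.
\]
Let $\beta=\Cov(\zeta_i,\xi_i)$ and $w_i=L_i+\zeta_i-\beta x_i$. Then $\beta$ is bounded and $\xi_i$ is independent of $(L_i,w_i)$. For $b=O(\beta+h)$, the rows of $\bfW_b$ are $O(w_i-hx_i)$.

Call the sequence \emph{regular} if $O$ converges and $\hat T-\beta\beta^\top$ converges to some $T'$. Every sequence has a regular subsequence. Let $Q$ be the map that applies the limit of $O$ to $W$ and then standardizes by Gram--Schmidt. Then $(T',Q)\in\mathcal K$, and this pair defines $g$, $G$ and $\Lambda$.

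\begin{lemma}\label{lem:local}
Along a regular sequence the following hold, with $P_j^\circ$ computed on the test part.
\begin{enumerate}[label=(\roman*)]
\item If $\liminf|\theta|>0$, then for some $c>0$, w.h.p.\ $P_j\le e^{-cN}$ and $P_j^\circ=0$.
\item If $\theta\to0$ and $N|\theta|^2\to\infty$, then w.h.p.\ $\max(P_j,P_j^\circ)\le\exp(-(1-2\eta)N\theta^\top\cI\theta/2)$.
\item If $N|\theta|^2=O(1)$, then $P_j\le P_j^\circ/(1-2\gamma)+o_p(1)$ and
\[
P_j^\circ=\bar\chi_d\bigl(|\sqrt N\Lambda\theta+\mathcal Z_j|^2\bigr)+o_p(1)\,,\qquad \mathcal Z_j=\frac1{\sqrt N}\sum_i\xi_iG(w_i)\Rightarrow N(0,\bI_d)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The laws of $x_i/\sqrt{1+|\theta|^2}$ are tight. Each limit point is the law of $a^\top L+a'\xi$ with $a\ne0$, which is neither normal nor constant, as in Lemma~\ref{lem:info}. Weak limits of normal laws are normal or constant. So the Kolmogorov distance from the law of $x_i$ to the normal family stays away from zero, and by the DKW inequality so does $\KS(x)$ w.h.p.

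For (ii) and (iii), let $\delta=|\theta|+N^{-1/2}\to0$, and write $\scov$ for sample covariance. The $w_i$ converge in law to $W$ and have bounded moments of each order. Lyapunov's theorem gives the limit of $\mathcal Z_j$.

\emph{Small $h$.} Fix $M$ and let $|h|\le M\delta$. Up to constants, the columns of $\Gamma(\bfW_b)$ span the same space as those of the matrix with rows $g_{\hat\vartheta(h)}(w_i-hx_i)$. Here
\[
g_\vartheta(w)=w-\Theta\,\psi(Q'w+c)\,,\qquad\vartheta=(\Theta,Q',c)\,,
\]
and $\hat\vartheta(h)$ is the sample version of $\vartheta_0=(J_K^{-1}D^\top B^{-1},Q,0)$. The sample mean and covariance of $w_i-hx_i$ converge uniformly in $h$, and $\hat B,\hat D$ are averages of bounded Lipschitz functions. Hence $\hat\vartheta(h)$ is defined for all these $h$ w.h.p., and it tends to $\vartheta_0$ uniformly in probability. Near $\vartheta_0$, both $g_\vartheta(w)$ and $\nabla g_\vartheta(w)$ are Lipschitz in $w$, and they are $C(1+|w|)$-Lipschitz in $\vartheta$. For $\vartheta=\hat\vartheta(h)$,
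\begin{align*}
\scov(g_\vartheta(w-hx),x)={}&\scov(g_\vartheta(w),L)\,\theta+\scov(g_\vartheta(w),\xi)\\
&-\Bigl[\frac1N\sum_i(x_i-\bar x)x_i\int_0^1\nabla g_\vartheta(w_i-thx_i)\,dt\Bigr]h\,.
\end{align*}
Uniformly in $h$, the first term is $\Cov(g(W),L)\theta+o_p(\delta)$. The bracket tends to $\bbE\xi^2\,\bbE\nabla g(W)=0$, so the last term is $o_p(\delta)$.

For the middle term, condition on the $w_i$. Then $\sqrt N\,\scov(g_\vartheta(w),\xi)$ is a centered Gaussian process in the finite-dimensional index $\vartheta$, with increments of standard deviation at most $O_p(1)|\vartheta-\vartheta'|$. By Dudley's entropy bound \citep[Section~8.1]{versh}, its expected oscillation on a ball of radius $r$ around $\vartheta_0$ is $O_p(r)$. So the middle term is $\scov(g(w),\xi)+o_p(N^{-1/2})$, uniformly in $h$.

The sample variance of $x$ tends to one, and the sample covariance of $g_\vartheta(w-hx)$ tends uniformly to $\Cov(g(W))$. Therefore
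\begin{equation}\label{eq:near}
\sup_{|h|\le M\delta}\Bigl|\sqrt{NR^2(x,\Gamma(\bfW_b))}-|\sqrt N\Lambda\theta+\mathcal Z_j|\Bigr|=o_p(\sqrt N\delta)\,.
\end{equation}
Since this holds for every fixed $M$, it holds for some $M=M_N\to\infty$ with $M_N\delta\to0$.

\emph{Large $h$.} The least-squares slope $\hat h$ of $w$ on $x$ is $O_p(\delta)$, so \eqref{eq:near} covers $\hat b$ w.h.p. For $h\neq0$, regress $x$ on the single variable $h^\top(w_i-hx_i)/|h|$. This gives
\[
R^2(x,\bfW_b)\ge\frac{a}{a+\tr\scov(w,w)}\,,\qquad a=(|h|-|\hat h|)_+^2\,\scov(x,x)\,,
\]
and hence
\begin{equation}\label{eq:far}
\inf_{|h|>M_N\delta}R^2(x,\bfW_b)/\delta^2\to\infty\quad\text{in probability.}
\end{equation}

\emph{Conclusion.} Let $\mathsf B\sim\text{Beta}(d/2,(N-1-d)/2)$. The distribution function of $N\mathsf B$ converges uniformly to that of $\chi^2_d$. The product of $\mathsf B$ and an independent $\chi^2_{N-1}$ variable is $\chi^2_d$, so Jensen's inequality gives $\bbE e^{\lambda(N-1)\mathsf B}\le(1-2\lambda)^{-d/2}$ for $0<\lambda<1/2$. Thus
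\[
\pi(x,U)\le(1-2\lambda)^{-d/2}e^{-\lambda(N-1)R^2(x,U)}\,.
\]
Bound the inner minimum in \eqref{eq:pj} by its first entry when $|h|\le M_N\delta$, and by its second entry otherwise. Then \eqref{eq:near}, \eqref{eq:far} and Lemma~\ref{lem:sieve} give (ii), on taking $\lambda$ close to $1/2$. In case (iii), the distribution function of $x_i$ is within $O(|\theta|)$ of $\Phi$. So $\KS(x)=O_p(N^{-1/2})$, and the indicator in \eqref{eq:plug} equals one w.h.p. Now \eqref{eq:near} and \eqref{eq:far} give (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Choose $\eta$ with $(1-2\eta)(1+\epsilon)\ge1+\epsilon/2$, and take $K_0$ from Lemma~\ref{lem:sieve}. We claim that
\[
\min_{j\in S}\Pr\bigl(P_j\le(s/p)^{1+\epsilon/2}\bigr)\to1\,.
\]
Otherwise, by conditioning on the training part, we could find deterministic $A$ with $\hat T\preceq T+\eta_n\bI$ and features $j\in S$ along which the probability stays away from one. Pass to a regular subsequence on which $|\theta_j|$ converges in $[0,\infty]$. Since $\log(p/s)=o(N)$, either part (i) or part (ii) of Lemma~\ref{lem:local} gives a contradiction.

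Take $l$ with $s/(8p)<\kappa_l\le s/(4p)$. Then $\nu_l\asymp\log^{-2}(p/s)$, so $(s/p)^{1+\epsilon/2}=o(q\nu_l\kappa_l)$. Thus $e_j\ge4p/(qs)$ w.h.p., uniformly in $j\in S$. For MDS, Markov's inequality shows that w.h.p.\ this holds in at least half of the splits. In both cases, the set $S'$ of $j\in S$ whose final e-value is at least $2p/(qs)$ satisfies $\bbE|S'|/s\to1$. When $|S'|\ge s/2$, it is self-consistent and so contained in $\hat S$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
We place one signal in each of several blocks, as \citet{acr} do in the sequence model, and add a least favorable correlation with the noise of the scores.

\emph{The family.} Scale $v$ so that $v^\top\cI v=1$. Let $U=U_v$ be as in Lemma~\ref{lem:info}, so that $U=v^\top L+\lambda^\top\zeta$ for a fixed vector $\lambda$. Put
\[
a^2=(2-\epsilon)\log(p/s)/n\,,\qquad B=\lfloor(p-d)/(s-d)\rfloor\,.
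\]
Take $(k,r)=(s-d,1)$ if $s\log(p/s)=o(n)$, and $(k,r)=(1,s-d)$ otherwise. In both cases $ka^2\to0$ and $\log B\sim\log(p/s)$.

The first $d$ features are $Y=L+\zeta$. For $(j_1,\ldots,j_k)\in\{1,\ldots,B\}^k$, the next features are $r$ identical copies of each of
\[
\xi_{\ell j}+aU\,1(j=j_\ell)\,,\qquad \ell\le k,\ j\le B\,,
\]
where the $\xi_{\ell j}$ are independent standard normal variables. Any remaining features are independent standard normal variables. The planted features have effect $av/\sqrt{1+a^2\lambda^\top T\lambda}$, and the first $d$ features have fixed nonzero effects. So (i) and (ii) hold. If $r=1$, then $\|\Sigma-\mathrm{diag}(T,\bI)\|=O(a\sqrt k)\to0$.

\emph{The likelihood ratio.} Fix a block $\ell$ and the indices of the other blocks. Let $\mathsf P_j$ be the law of the data when $j_\ell=j$, and let $\mathsf Q$ be the law with no signal in block $\ell$. For one row, let $\mathcal G$ be generated by the features outside this block, and let $x$ be feature $(\ell,j)$. Under $\mathsf Q$, $x$ is standard normal and independent of $(U,\mathcal G)$. The likelihood ratio of the row is
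\[
\mathcal L=\bbE_{\mathsf Q}\bigl[e^{aUx-a^2U^2/2}\mid x,\mathcal G\bigr]\,.
\]
By Jensen's inequality and the sub-Gaussian tails of $U$,
\[
\bbE_{\mathsf Q}\bigl(\mathcal L-1-ax\,\bbE[U\mid\mathcal G]\bigr)^2\le\bbE\bigl[e^{a^2U^2}-1-a^2U^2\bigr]=O(a^4)\,.
\]
We have $U=(v-\lambda)^\top L+\lambda^\top Y$. So the posterior of $L$ given $\mathcal G$ depends only on $Y$ and on $a\sqrt{k-1}\,(v-\lambda)^\top L+\xi'$, where $\xi'$ is an independent standard normal variable. Since $L$ is bounded and $ka^2\to0$, Bayes' formula gives $\bbE[L\mid\mathcal G]-\bbE[L\mid Y]\to0$ in $L^2$. Consequently
\[
(\mathcal L-1)/a-x\,\bbE[U\mid Y]\to0\quad\text{in }L^2(\mathsf Q)\,,
\]
and $x\,\bbE[U\mid Y]$ has second moment one by Lemma~\ref{lem:info}.

Let $\varrho=\epsilon/4$. For $t\ge-1$, the function $(1+t)^{1+\varrho}-1-(1+\varrho)t$ lies between $0$ and $t^2$, and it is asymptotic to $\varrho(1+\varrho)t^2/2$ as $t\to0$. By uniform integrability,
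\[
\bbE_{\mathsf Q}\mathcal L^{1+\varrho}=1+\varrho(1+\varrho)a^2/2+o(a^2)\,.
\]
The rows are independent, so Markov's inequality gives
\begin{equation}\label{eq:lr}
\mathsf P_j\Bigl(\frac{d\mathsf P_j}{d\mathsf Q}>B^{1-\varrho}\Bigr)\le B^{\varrho\{(1+\varrho)(1-2\varrho)-(1-\varrho)\}+o(1)}=B^{-2\varrho^3+o(1)}\to0\,.
\end{equation}

\emph{Counting discoveries.} Fix $M>1$. If $|\hat S|>Ms$, then $\FDP\ge1-1/M$, so this event has probability at most $q/(1-1/M)$. Let $\varphi_{\ell j}$ be zero on this event, and otherwise the selected fraction of the copies of feature $(\ell,j)$. For large $n$ we have $\sum_{\ell,j}\varphi_{\ell j}\le2Mk$. Hence at most $2k/M$ of the events $\mathcal E_\ell=\{\sum_j\varphi_{\ell j}\le M^2\}$ fail. By \eqref{eq:lr},
\[
\frac1B\sum_j\bbE_{\mathsf P_j}[\varphi_{\ell j}1_{\mathcal E_\ell}]\le o(1)+B^{-\varrho}\,\bbE_{\mathsf Q}\Bigl[\sum_j\varphi_{\ell j}1_{\mathcal E_\ell}\Bigr]\le o(1)+M^2B^{-\varrho}\,,
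\]
uniformly in $\ell$ and in the other indices. The average power over $\mathcal F_n$ is therefore at most $q/(1-1/M)+d/s+2/M+o(1)$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:dense}}

\begin{proof}
Take $K_0$ from Lemma~\ref{lem:sieve} with $\eta=\epsilon/2$. By conditioning on the training part, it suffices to treat deterministic $A$ with $\hat T\preceq T+\eta_n\bI$, and we may pass to subsequences. Assume that $O$ converges and $\hat T\to T'$; these limits define $G$ and $\Lambda$. Put $u_j=\sqrt N|\Lambda\theta_j|$. Assume also that the empirical laws of $u_j$ over all features and over $S_1$ converge weakly on $[0,\infty]$, to $H$ and $H_1$.

\emph{Step 1: empirical distributions.} Let $\xi_j,\beta_j,w_j$ be the quantities of Lemma~\ref{lem:local} for feature $j$ in one row. We have
\[
\sum_j|\beta_j|^2\le\|\Omega\|\tr\hat T=o(p)\,,\qquad\sum_{j,k}\Omega_{jk}^2\le p\|\Omega\|=o(p^2)\,.
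\]
The first bound follows from the Cauchy--Schwarz inequality for each coordinate of $\zeta$ and a linear combination of the $\xi_j$. After discarding $o(p)$ features and $o(p^2)$ pairs, we may assume that $\beta_j\to0$ and $\Omega_{jk}\to0$ uniformly. Every sequence of remaining features is then regular, with the same $G$ and $\Lambda$. For fixed $t\in(0,1)$ we claim that, uniformly over the remaining features and pairs,
\begin{gather}
\Pr(P_j^\circ\le t)-F_{u_j}(t)\to0\,,\qquad\Cov\bigl(1(P_j^\circ\le t),1(P_k^\circ\le t)\bigr)\to0\,,\label{eq:lln}\\
P_j\le P_j^\circ/(1-2\gamma)+o_p(1)\,.\label{eq:compare}
\end{gather}
It suffices to check sequences along which $u_j$ and $u_k$ converge. If $u_j\to\infty$, parts (i) and (ii) of Lemma~\ref{lem:local} give $P_j,P_j^\circ\to0$ in probability, which settles every claim involving $j$. For finite limits we use part (iii). The pair $(\mathcal Z_j,\mathcal Z_k)$ is asymptotically normal by Lyapunov's theorem. Its cross-covariance $\bbE[\xi_j\xi_kG(w_j)G(w_k)^\top]$ tends to zero, because $(\xi_j,\xi_k,w_j,w_k)$ has bounded moments and converges in law to $(\xi,\xi',W,W)$ with $\xi,\xi',W$ independent. This proves the claim.

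By \eqref{eq:lln} and Chebyshev's inequality, the empirical distribution functions of the $P_j^\circ$ over all features and over $S_1$ converge in probability on $(0,1)$ to $F_H$ and $F_{H_1}$. The same holds on the pilot part, with $u_j$ multiplied by $\sqrt{n_2/N}$.

\emph{Step 2: the forecast.} The map $H\mapsto F_H$ is continuous from the compact set of laws on $[0,\infty]$ into $L^1[0,1]$. It is also injective. Indeed $F_H(0+)=H(\{\infty\})$, and the rest of $F_H$ determines the rotation-invariant measure of $u\mathbf U+Z$ on $\{u<\infty\}$, where $u\sim H$, $\mathbf U$ is uniform on the unit sphere and $Z\sim N(0,\bI_d)$. Dividing Fourier transforms recovers $H$. Hence $\hat H\to H$ weakly in probability.

For $0<u\le\infty$, the ratio $F_u(t)/t$ is strictly decreasing; for finite $u$ this follows from the monotone likelihood ratio of the noncentral $\chi^2$ family. Also $F_0(t)=t$ and $\alpha<1$. So, with $\kappa=\kappa(H)$, the continuous function $F_H(\alpha r)-r$ is positive for $0<r<\kappa$ and negative for $\kappa<r\le1$. The same holds for $\hat H$, and pointwise convergence gives $\kappa(\hat H)\to\kappa$ in probability.

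\emph{Step 3: the power of DS.} Suppose $\kappa>0$. Then $\kappa_0\to(1-\gamma)\kappa$, and
\[
q\nu_0\kappa_0\to(1-\gamma)^2q\kappa>\frac{\alpha\kappa}{1-2\gamma}\,.
\]
By \eqref{eq:compare}, the set $S'=\{j:P_j\le q\nu_0\kappa_0\}$ contains all but $o_p(p)$ of the features with $P_j^\circ\le\alpha\kappa$. These features make up a fraction tending to $F_H(\alpha\kappa)\ge\kappa$. So w.h.p.\ $|S'|\ge\kappa_0p$, and $S'$ is self-consistent. It follows that
\[
\liminf\Pow\ge F_{H_1}(\alpha\kappa)\,.
\]
If $\kappa=0$, then $H$, and hence $H_1$, has no mass at infinity. Then $F_{H_1}(0)=0$ and the bound is trivial.

\emph{Step 4: the power of BH.} The BH rejection set grows when $p$-values decrease. By Lemma~\ref{lem:sieve}, we may therefore bound $\Pow_{\rm BH}$ by raising the noncentralities to $u_j^2$. The empirical distribution functions of these independent $p$-values tend to $F_H$ and $F_{H_1}$, uniformly away from zero. For every $\kappa'>\kappa$, Step~2 shows that w.h.p.\ BH rejects at most $\kappa'p$ features, so its cutoff is at most $\alpha\kappa'$. Letting $\kappa'\downarrow\kappa$ gives $\limsup\Pow_{\rm BH}\le F_{H_1}(\alpha\kappa)$.
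\end{proof}

\section{Proof of Proposition~\ref{prop:learn} and Corollary~\ref{cor}}

\begin{proof}[Proof of Proposition~\ref{prop:learn}]
(i) For $t\ge0$, let $k(t)$ be the Kolmogorov distance from the law of $tL+\xi$ to the normal family, where $\xi$ is an independent standard normal variable. We show that $k$ is strictly increasing.

Let $t>0$ and let $F$ be the distribution function of $L+\xi/t$. A normal law with the same median is at distance less than $1/2$ from $F$. When the normal parameters leave every compact set, the distance has lower limit at least $1/2$. So the infimum is attained at some normal $F^*$, and $k(t)>0=k(0)$ because $F$ is not normal. The function $F-F^*$ is continuous and vanishes at infinity, so convolution with a normal density strictly lowers its supremum norm. Hence $k(t')<k(t)$ for $0<t'<t$.

Let $\Delta(a)=|a^\top\mu|/\sqrt{a^\top\Sigma a}$. Halfspaces have VC dimension $p+1$, so their empirical probabilities have uniform error $O_p(\sqrt{p/n_1})$ \citep[Section~8.3]{versh}. Thus
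\[
\sup_{a\ne0}|\KS(\bfX^{(1)}a)-k(\Delta(a))|=o_p(1)\,.
\]
Since $\Delta(\Sigma^{-1}\mu)\ge\Delta$, we get $k(\Delta(A))\ge k(\Delta)-o_p(1)$. Therefore $\hat T=\Delta(A)^{-2}\le\Delta^{-2}+o_p(1)$.

(ii) Put $m=n_1-1$. In an orthonormal basis of $\mathbf 1^\perp$, the centered training matrix is $\ell\mu^\top+\bfE$, where $|\ell|^2/m\to V$ in probability and $\bfE$ has $m$ independent $N(0,\Sigma)$ rows. We have
\begin{align*}
|\bfE\mu|&=O_p\bigl(\sqrt{m\|\Sigma\|}\,|\mu|\bigr)=o_p(\sqrt m|\mu|^2)\,,\\
\|\bfE\bfE^\top-\tr(\Sigma)\bI\|&=O_p\bigl(m\|\Sigma\|+\sqrt{m\tr(\Sigma^2)}\bigr)=o_p(m|\mu|^2)\,,\\
\|\bfE\Sigma^{1/2}\|&=O_p\bigl(\sqrt m\|\Sigma\|+\sqrt{\tr(\Sigma^2)}\bigr)=o_p(\sqrt m|\mu|^2)\,.
\end{align*}
These follow, in order, from a second moment, from Bernstein's inequality on a $1/4$-net of the unit sphere of $\IR^m$, and from Chevet's inequality \citep{versh}. The Gram matrix is therefore $\tr(\Sigma)\bI+|\mu|^2\ell\ell^\top+o_p(m|\mu|^2)$. Its leading unit eigenvector $\hat u$, with a suitable sign, has $\hat u^\top\ell=(1+o_p(1))|\ell|$. Up to scale, $A=(\hat u^\top\ell)\mu+\bfE^\top\hat u$. Hence $A^\top\mu=(1+o_p(1))|\ell||\mu|^2$ and $|\Sigma^{1/2}A|=o_p(\sqrt m|\mu|^2)$, which gives $\hat T=o_p(1)$.
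\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) For $c>1$, take $n_1=\lceil\sqrt{np}\rceil$ and $n_2=0$, so that $p=o(n_1)$ and $N/n\to1$. Propositions~\ref{prop:learn}(i) and~\ref{prop:sparse} apply with the same $K$ to every sequence in the class, which gives uniformity. For $c<1$, apply Proposition~\ref{prop:lower} with $T=\Delta^{-2}$ and $\epsilon=1-c^2$. Since $s\log(p/s)\le p=o(n)$, its family has $\Sigma\succ0$. It also has $\mu^\top\Sigma^{-1}\mu\ge\mu_1^2/\Sigma_{11}=\Delta^2$, so it lies in the class.

(ii) Take $n_1=\lceil\eta n\rceil$ for a fixed $\eta>0$, and $n_2=0$. By Proposition~\ref{prop:learn}(ii), Assumption~\ref{a2} holds for every $T>0$. By Lemma~\ref{lem:info}, we can choose $\eta$ and $T$ so small that $c^2(1-\eta)\cI(T)>\rho(1-\rho)$. Proposition~\ref{prop:sparse} completes the proof.
\end{proof}

\end{document}
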